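# On the Failure of One-Loop Exactness of the Gravity Partition Function above Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goya, Leston and Passaglia expressed the three-loop term of the thermal partition function of flat-space gravity through seven unevaluated sum-integrals, with an overall factor $D-3$. They left open whether this term vanishes only in $D=3$. We rederive it, correct two of its coefficients, and evaluate it in every dimension in terms of gamma functions, zeta functions and one integral over a half-line. We then prove that it is nonzero for every integer $D\ge4$. It has a simple pole for $D=5$ and for $D$ divisible by four, and it is finite with a definite sign in all other cases.

## 1 Introduction

The perturbative partition function of three-dimensional Einstein gravity is expected to receive no corrections beyond one loop. Around AdS$_3$ this follows from Virasoro symmetry [1]. In flat space it was argued from the first-order formalism [2] and from BMS symmetry [3]. Leston et al. [4] checked it through three loops in the metric formulation.

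Goya, Leston and Passaglia [5] extended that computation to $D$ dimensions. They found the three-loop term $S^{(3)}$ to be $D-3$ times a combination of seven sum-integrals. Since neither the integrals nor the relations among them were known, they could not decide whether $S^{(3)}$ vanishes for some $D>3$.

Here we settle this question. Our main result is the explicit formula (5.1), from which we prove the following.

| Dimension | Three-loop term |
|---|---|
| $D=4$ | simple ultraviolet pole, eq. (5.4) |
| $D=5$ | simple infrared pole, eq. (5.5) |
| $D=8,12,16,\dots$ | simple ultraviolet pole |
| $D\ge6$ with $D\equiv2,3\pmod 4$ | finite and negative |
| $D\ge9$ with $D\equiv1\pmod 4$ | finite and positive |

The formula also shows that the factor $D-3$ must be set to zero before the integrals are done, as in [4]. The limit $D\to3$ taken afterwards is singular.

Several ingredients come from earlier work. The decomposition of thermal vacuum diagrams into forward amplitudes is that of [6–8], and three-loop sum-integrals of this type were first evaluated analytically, near $D=4$, in [9]. The factorization of two-loop sum-integrals is proved in general in [10]. The universality of hard graviton loops and their description by geodesic motion are known from [11, 12]. The angular average we need is a Bernstein–Reznikov integral [13].

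The paper is organized as follows. Section 2 fixes the conventions. In section 3 we derive the three-loop integrand independently of [5], and in section 4 we evaluate the master integrals. Section 5 contains the result and the proof of the table. We close with some remarks. Two computations are left to the appendices.

## 2 Perturbative expansion in flat gravity

We use the Feynman rules of [4, 5] on Euclidean $\mathbb R^{D-1}\times S^1_\beta$. With $g=\delta+\kappa h$ and $\kappa^2=32\pi G$,

$$
\mathcal L=\tfrac12\sqrt g\,g^{ab}g^{mn}g^{rs}\big(\partial_mh_{ar}\partial_nh_{bs}-\partial_mh_{ab}\partial_nh_{rs}-2\partial_mh_{br}\partial_ah_{ns}+2\partial_mh_{na}\partial_bh_{rs}\big)+f_\mu f_\mu+\bar c_\mu f_\mu(\mathcal L_cg). \tag{2.1}
$$

Here $f_\mu(h)=\partial_\nu\bar h_{\mu\nu}$ and $\bar h=h-\frac12\delta\operatorname{tr}h$. We abbreviate

$$
m=D-2,\qquad \rho=\frac{D-2}{2},\qquad N=\frac{D(D-3)}2,\qquad c=\frac{\Gamma(\rho)}{4\pi^{\rho+1}} .
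$$

Thus $N$ is the number of graviton polarizations. The graviton propagator is $P/p^2$, where $Ph=h-\delta\operatorname{tr}h/m$.

As in [5], $\kappa^4S^{(3)}$ is the sum of the dimensionally regularized one-particle irreducible (1PI) three-loop diagrams. We normalize it as a free energy density. We set $\beta=1$ and write $\int_p=\sum_{p_0}\int d^{D-1}p/(2\pi)^{D-1}$. The one-loop integrals that occur are

$$
a_1=\int_p\frac1{p^2},\qquad a_2=\int_p\frac1{p^4},\qquad T_{\mu\nu}=\int_p\frac{p_\mu p_\nu}{p^2},\qquad \operatorname{tr}T=0 .
$$

For symmetric tensors, $T(a,b)=T_{\mu\nu}a_\mu b_\nu$ and $T\cdot T'=\operatorname{tr}TT'$.

## 3 The three-loop integrand

### 3.1 Five master integrals

Let $p_1+p_2+p_3+p_4=0$, $d_i=p_i^2$ and $q=p_1+p_2$. Put

$$
t=q^2,\qquad s=(p_1+p_3)^2,\qquad u=(p_1+p_4)^2,\qquad w=s-u .
$$

We define

$$
[\![X]\!]=\int_{p_1p_2p_3}\frac{X}{d_1d_2d_3d_4},\qquad W_n=[\![w^nt^{2-n}]\!].
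$$

We also keep three of the integrals of [5]:

$$
J_1=\int_{p_1p_2}\frac{T(q,q)}{t\,d_1d_2},\qquad K_1=a_2\,T\cdot T,\qquad K_2=a_1\int_q\frac{T(q,q)}{t^2}.
$$

Every 1PI three-loop graph is a contraction of the cylinder or of the Mercedes-Benz graph. The numerator of the latter is a quartic polynomial in its six inverse propagators, so each of its terms loses a line. Hence every diagram has the form $[\![X/t^2]\!]$, with $X$ a homogeneous quartic polynomial in $t,w,d_1,\dots,d_4$.

Terms without any $d_i$ give $W_0$, $W_2$ and $W_4$. Since $2s=\sum d_i-t+w$ and $[\![d_id_j]\!]=[\![d_it]\!]=0$, the symmetry $[\![s^2]\!]=[\![t^2]\!]$ gives $W_2=3W_0$.

In a term with a factor $d_1$, the $p_2$ integral is a tadpole of rank at most three, so it gives $a_1$ or $T_{\mu\nu}$.

- The factor $a_1$ multiplies a cubic polynomial in $t,d_3,d_4$ over $t^2d_3d_4$. This gives $K_2$ or zero.
- The tensor $T_{\mu\nu}$ multiplies a linear polynomial over the same denominator. This gives $J_1$, $K_1$, $K_2$ or zero.

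Therefore $S^{(3)}$ is a combination of $W_4,W_0,J_1,K_1,K_2$. The reduction uses only shifts and relabelings of momenta, and the vanishing of odd or scaleless integrals.

### 3.2 The four-particle cut

The coefficients of $W_4$ and $W_0$ are fixed by the residue at $d_1=\dots=d_4=0$, symmetrized over the four lines. On this cut the ghosts cancel the unphysical polarizations. What remains is $-\frac1{48}\sum|M|^2$, where $M$ is the four-graviton tree amplitude.

The four momenta span three dimensions, so $M$ can be computed in the theory reduced to three dimensions. That theory is gravity coupled to the $SL(m)/SO(m)$ sigma model [14]. Its scalar Lagrangian is $\frac12\operatorname{tr}(\partial\phi)^2+\frac{\kappa^2}{24}|[\phi,\partial\phi]|^2+\dots$, with $\phi$ a traceless symmetric $m\times m$ matrix. Graviton exchange and the contact term give

$$
M=\frac{\kappa^2}4\sum_{\rm channels}\Big(\delta_t\,\frac{su}t+2t\,\tau_t\Big),\qquad \delta_t=\operatorname{tr}(e_1e_2)\operatorname{tr}(e_3e_4),\qquad \tau_t=\operatorname{tr}(e_1e_3e_2e_4).
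$$

Each $e_i$ runs over an orthonormal basis, which obeys $\sum_e eXe=\frac12(X^{\mathsf T}+\operatorname{tr}X)-X/m$. The polarization sums are

$$
\delta_t\delta_t\to N^2,\qquad \delta_t\delta_s\to N,\qquad \delta_t(\tau_s-\tau_t)\to\frac{Nm}2,\qquad \tau_t(\tau_t-\tau_s)\to\frac{NmD}8 .
$$

The last sum equals $\frac18\operatorname{tr}\mathcal O^2$, where $\mathcal O=\sum|[e,e']\rangle\langle[e,e']|$ acts on antisymmetric matrices. By Schur's lemma $\mathcal O$ is proportional to the identity, and its trace is $Nm$. Using $s+t+u=0$ we obtain $\sum|M|^2=\kappa^4F/16$, with

$$
F=N^2\Big(\frac{s^2u^2}{t^2}+\frac{t^2u^2}{s^2}+\frac{s^2t^2}{u^2}\Big)+\frac{ND^2}2\,(s^2+t^2+u^2). \tag{3.1}
$$

On the cut $4su=t^2-w^2$, and $W_0-2W_2+W_4=W_4-5W_0$. Hence

$$
S^{(3)}=-\frac{N^2}{4096}(W_4-5W_0)-\frac{ND^2}{512}W_0+j\,J_1+k_1K_1+k_2K_2 . \tag{3.2}
$$

### 3.3 The hard limit

To find $j$, $k_1$ and $k_2$, we route a momentum $k$ through one cycle of a diagram and put one line of that cycle on shell. We expand at large $k$, with the other two ("soft") loop momenta fixed, and keep the part of degree two in $k$. Finally we sum over lines and cycles.

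This is the leading response of the free energy to added particles of very large momentum. It is compatible with the reduction of section 3.1, which holds for any occupation numbers. We write the result as $\frac N2\int_k\mathcal H(k)/k^2$.

A term of degree two in $k$ has mass dimension at least four, so it needs three soft denominators. Call the soft momenta $p_1,p_2$ and $q=p_1+p_2$, and put

$$
\omega=k\cdot q,\qquad \omega_i=k\cdot p_i,\qquad r=p_1-p_2,\qquad y=k\cdot r .
$$

The soft integrals that occur are

$$
\mathcal S=\int\frac{\omega^2}{t\,d_1d_2},\qquad \mathcal U=\int\frac{\omega^2}{t^2d_1},\qquad \mathcal T=\int\frac{\omega_1^2}{t^2d_1},\qquad \mathcal N=\int\frac{y^4}{\omega^2t\,d_1d_2}.
$$

Numerators over $t^2d_1d_2$ reduce as follows:

$$
\begin{gathered}
t\omega^2\to\mathcal S,\qquad ty^2\to3\mathcal S,\qquad (d_1+d_2)\omega^2\to2\mathcal U,\qquad (d_1-d_2)\omega y\to2\mathcal U,\\
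(d_1+d_2)y^2\to2\mathcal U+8\mathcal T,\qquad (d_1-d_2)y^3/\omega\to2\mathcal U+24\mathcal T .
\end{gathered}\tag{3.3}
$$

In $W_4$, each of the four lines $p_i$ contributes the degree-two part of $(d_1-d_2+2y)^4/(t+2\omega)$. Leaving out the common factor $\int_k1/k^2$, the hard limits of the masters are

$$
W_4\to128\,\mathcal U+1536\,\mathcal T-16\,\mathcal N,\qquad W_0\to0,\qquad J_1\to\mathcal S,\qquad K_1\to2\mathcal T,\qquad K_2\to\mathcal U. \tag{3.4}
$$

We now take the same limit of the diagrams. By the counting of denominators, the hard cycle has two or three soft legs. We claim that the sum of hard cycles equals $N$ loops of a minimally coupled scalar, as is known for four-dimensional graviton amplitudes [11, 12].

The proof uses a counting rule. A bubble whose numerator has degree at most three in $k$ does not contribute, and neither does a triangle whose numerator has degree at most four. Indeed, such a cycle has degree at most two. If its lines carry $k+q_i$, the top term cancels among the cuts because

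$$
\sum_i\prod_{l\ne i}\frac1{k\cdot(q_l-q_i)}=0 .
$$

*Graviton legs.* Let $\Gamma$ be the one-loop effective action, and $\Gamma^B$ its counterpart in the background-covariant de Donder gauge. A change $f\to f+\delta f$ of the gauge condition is undone by a diffeomorphism $\xi$, obtained by applying the ghost propagator to $\delta f$. This shifts the mean field, so

$$
\Gamma=\Gamma^B+\int\frac{\delta S_{\rm EH}}{\delta h}\cdot Y,\qquad Y=\kappa\langle\mathcal L_\xi h\rangle , \tag{3.5}
$$

integrated along a path between the two gauges. Both $\mathcal L_\xi h$ and $\delta f$ contain one derivative, so $Y$ drops out by the counting rule.

The operators in $\Gamma^B$ are Laplace-type, on symmetric tensors and on vectors. They give $\frac12D(D+1)-2D=N$ scalar loops, plus terms containing a curvature vertex or at least two spin connections. Those terms also drop out by the rule.

*Ghost legs.* The vertex of a soft antighost has degree one in $k$. The only term to examine is therefore the degree-five part of the triangle. In this part the soft ghost couples to $c\cdot\partial f_\lambda(h)$, and $\langle f_\lambda h_{\mu\nu}\rangle\propto k_{(\mu}\delta_{\nu)\lambda}$. There are two cases.

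- If the soft graviton attaches to the hard graviton, its leading vertex is the variation of the linearized Einstein operator under a constant change of metric. This annihilates $k_{(\mu}\delta_{\nu)\lambda}$.
- If it attaches to the hard ghost, its leading vertex is $k^2h_{\mu\nu}$. This cancels a propagator and leaves a bubble of degree three.

This proves the claim.

The degree-two part of the scalar loop is given by geometric optics [12]. It is the constant $H(k)$ for which

$$
g^{\mu\nu}(k+\partial\sigma)_\mu(k+\partial\sigma)_\nu=H(k) \tag{3.6}
$$

has a solution $\sigma$ with no zero mode. Thus $\mathcal H$ is the order $\kappa^4$ expectation value of $H$ in the soft fields. Appendix A gives

$$
\mathcal H=N\Big[\frac{\mathcal N}{128}-\frac{D^2-D-4}{4m}\,\mathcal T+\Big(\frac{D+8}{8m}-\frac5{128}\Big)\mathcal S\Big]-\frac{D(D^3-11D^2+24D-4)}{16m}\,\mathcal U . \tag{3.7}
$$

We match this with (3.2) and (3.4). The coefficient of $\mathcal N$ agrees, which checks (3.1). The other three coefficients give

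$$
\begin{gathered}
j=N^2\Big(\frac{D+8}{16m}-\frac5{256}\Big),\qquad k_1=-\frac{N^2(D^2-4D+2)}{16m},\\
k_2=\frac{N^2}{32}-\frac{ND(D^3-11D^2+24D-4)}{32m}.
\end{gathered}\tag{3.8}
$$

### 3.4 Comparison with the earlier computation

The reduction of section 3.1 turns the other four integrals of [5] into

$$
I=-\frac{W_0}8,\qquad A=\frac{5W_0}{32},\qquad B=-\frac{5W_0}4+20J_1,\qquad C=\frac{W_4+19W_0+336J_1+384K_2}{256}.
$$

After this substitution, the coefficients of $W_4$, $W_0$ and $K_1$ in [5] agree exactly with ours. The other two do not. Our result minus theirs is

$$
35\,\mathcal G-\frac{D(D-3)(3D-4)}{32(D-2)}J_1-\frac{D(D-3)(D^3-13D^2+22D+24)}{64}K_2 ,
$$

where $\mathcal G$ is their tabulated value of the ghostly snowman diagram.

The first term amounts to replacing the symmetry factor $-1/144$ listed for that diagram by its correct value $-1/4$. We attribute the other two terms to the cylinder with one ghost lid and to the bear diagram, whose tabulated values contain no $J_1$ and no $K_2$, respectively. This attribution is not used below.

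## 4 Evaluation of the master integrals

The Matsubara sums turn a diagram into a sum over sets of cut lines whose removal leaves it connected [6–8]. Each cut line is set to $p=\pm(i|\mathbf p|,\mathbf p)$ and integrated with

$$
\sum_\pm\int\frac{d^{D-1}p}{(2\pi)^{D-1}\,2|\mathbf p|}\sum_{n\ge1}e^{-n|\mathbf p|}.
$$

The rest of the diagram is the real part of a zero-temperature amplitude. Terms with fewer than two cut lines are scaleless, and so are the two-line cuts that contain $q$. We work at large $\rho$, where collinear singularities are integrable, and continue each term analytically.

### 4.1 The moments of three thermal momenta

Let $\hat n_1,\hat n_2,\hat n_3$ be independent uniform unit vectors in $\mathbb R^{2\rho+1}$, and put $z_1=(1-\hat n_2\cdot\hat n_3)/2$ and cyclically. Write $(x)_\alpha=\Gamma(x+\alpha)/\Gamma(x)$ and $\nu=\alpha_1+\alpha_2+\alpha_3$. The conformal Bernstein–Reznikov formula [13] states that the average of $z_1^{\alpha_1}z_2^{\alpha_2}z_3^{\alpha_3}$ is

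$$
(2\rho)_\nu\prod_i\frac{(\rho)_{\alpha_i}}{(2\rho)_{\nu-\alpha_i}} .
$$

Now take three cut momenta of positive energy, with weights $e^{-n_i|\mathbf p_i|}$. Put $x_1=-2p_2\cdot p_3=4|\mathbf p_2||\mathbf p_3|z_1$ and cyclically. The energy integrals cancel the three denominators above, leaving

$$
\int x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3}=c^3\,4^\nu(2\rho)_\nu\prod_i(\rho)_{\alpha_i}\,n_i^{\alpha_i-\nu-2\rho}. \tag{4.1}
$$

At fixed $\nu$, these are the moments of three *independent* variables. Let $\gamma_1,\gamma_2,\gamma_3$ be independent, each with density $\gamma^{\rho-1}e^{-\gamma}/\Gamma(\rho)$. By Mellin inversion, a function $g$ that is homogeneous of degree one obeys

$$
\int g(x_1,x_2,x_3)=\frac{8\rho\,c^3}{(n_1n_2n_3)^{2\rho+1}}\;\mathbb E\,g(n_1\gamma_1,n_2\gamma_2,n_3\gamma_3). \tag{4.2}
$$

We write $\langle g\rangle$ for the full three-line integral, summed over the $n_i$ and the signs, with $s,t,u$ standing for the three products $2p_i\cdot p_l$. A monomial of degree one survives the sum over signs only if all three exponents are odd. Define

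$$
Z_1=8c^3\zeta(D)\zeta(D-2)^2,\qquad Z_2=8c^3\zeta(D)^2\zeta(D-4).
$$

Then (4.1) gives

$$
J_1=\frac12\Big\langle\frac{su}t\Big\rangle=-\frac{4\rho^3}{\rho-1}Z_1,\qquad \Big\langle\frac{s^3}{tu}\Big\rangle=-\frac{8\rho^2(\rho+1)(\rho+2)}{(\rho-1)^2}Z_2 . \tag{4.3}
$$

The propagators $1/p^2$ and $1/p^4$ are image sums of $c|x|^{-2\rho}$ and $c|x|^{2-2\rho}/(4\rho-4)$. Differentiating them at the origin gives

$$
K_2=2\rho^2(2\rho+1)Z_1,\qquad K_1=\frac{2\rho^2(\rho+1)(2\rho+1)}{\rho-1}Z_2 . \tag{4.4}
$$

### 4.2 Two cut lines

Cut two of the $p_i$, with total invariant $s$. The remaining loop is a pure power of $s$, so it is fixed by its discontinuity. It equals the vacuum bubble

$$
\frac{\pi c\,s^{\rho-1}}{4^\rho\,\Gamma(2\rho)\sin\pi\rho}
$$

times the average of the on-shell numerator over the scattering angle. In that average, $z=-t/s$ has density proportional to $[z(1-z)]^{\rho-1}$ on $(0,1)$. The average of (3.1) is $Ns^2\bar F$, with

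$$
\bar F=N\rho(\rho+1)\Big[\frac2{(\rho-1)(\rho-2)}+\frac1{4(2\rho+1)(2\rho+3)}\Big]+\frac{D^2(3\rho+2)}{2(2\rho+1)} . \tag{4.5}
$$

Summing $\operatorname{Re}s^{\rho+1}$ over the energy signs gives $2(1-\cos\pi\rho)|s|^{\rho+1}$. The remaining integral of $|s|^{\rho+1}$ is $c^2\,4^{\rho+1}(\rho)_{\rho+1}(2\rho)_{\rho+1}\zeta(3\rho+1)^2$.

There are six pairs of lines, and $F$ enters (3.2) with weight $-1/768$. The contribution to $S^{(3)}$ is therefore $-N\rho c^3\Phi_1$, with $\Phi_1$ given in (5.1).

### 4.3 Three cut lines

First cut three of the $p_i$, which can be done in four ways. The remaining propagator is the principal value of $1/\Delta$, where $\Delta=s+t+u$. Substituting $s+u=\Delta-t$ gives

$$
\frac{(s-u)^4}{t^2}=16\frac{s^2u^2}{t^2}+t^2-8su+\Delta\,\ell .
$$

Here $\ell$ is a Laurent polynomial whose part odd in each variable is $6su/t$. Permutation symmetry and $\langle\Delta\rangle=0$ give $\langle su/\Delta\rangle=-\frac12\langle t^2/\Delta\rangle$. These cuts therefore contribute

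$$
W_4-5W_0:\quad 64\Big\langle\frac{s^2u^2}{t^2\Delta}\Big\rangle+48J_1,\qquad\qquad W_0:\quad4\Big\langle\frac{t^2}\Delta\Big\rangle . \tag{4.6}
$$

In (3.2), the terms containing $\Delta$ combine into $-\langle F/\Delta\rangle/192$.

The function $F$ is even in each variable. Writing the principal value as $1/x=\int_0^\infty\sin\lambda x\,d\lambda$, the sum over signs factorizes:

$$
\sum_{\epsilon_i=\pm}\frac{\epsilon_1\epsilon_2\epsilon_3}{\epsilon_1x_1+\epsilon_2x_2+\epsilon_3x_3}=-8\int_0^\infty d\lambda\,\prod_i\sin\lambda x_i .
$$

By (4.2), each of the three variables then contributes a factor

$$
\varphi_\alpha(\lambda)=\sum_{n\ge1}n^{\alpha-2\rho-1}\,\mathbb E\big[\gamma^\alpha\sin(n\lambda\gamma)\big]=(\rho)_\alpha\sum_{n\ge1}n^{\alpha-2\rho-1}\operatorname{Im}(1-in\lambda)^{-\rho-\alpha}. \tag{4.7}
$$

Since $s,t,u$ are the $-x_i$, we find $-\langle F/\Delta\rangle/192=-N\rho c^3\Phi_2$, with $\Phi_2$ given in (5.1).

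In $W_4$ one can also cut $q$ together with one line of each bubble, again in four ways. Take $p_1$ and $p_3$, and put $x=2q\cdot p_1$ and $x'=2q\cdot p_3$. The double pole $1/t^2$ multiplies

$$
\psi=\frac{(2s+x-x'-t)^4}{(t-x)(t+x')} . \tag{4.8}
$$

Averaging over the signs of $p_1$ and $p_3$ gives

$$
\psi\to48s^2+4x^2+4x'^2-t\Big[\frac{32s^3}{xx'}+8s\Big(\frac x{x'}+\frac{x'}x\Big)\Big]+O(t^2).
$$

The polynomial part integrates to $192K_1+32K_2$. The term linear in $t$ is an ordinary cut, given by (4.3). The four cuts together contribute to $W_4$

$$
768K_1+128K_2-128J_1+\frac{1024\rho^2(\rho+1)(\rho+2)}{(\rho-1)^2}Z_2 . \tag{4.9}
$$

## 5 The partition function in $D$ dimensions

Collect the factorized terms of (3.2), (4.6) and (4.9), using (3.8). Their sum is

$$
\frac{N^2(D+8)}{16m}J_1-\frac{ND(D^3-11D^2+24D-4)}{32m}K_2-\frac{N^2(D^2-D-4)}{16m}K_1-\frac{N^2\rho^2(\rho+1)(\rho+2)}{4(\rho-1)^2}Z_2 .
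$$

Inserting (4.3) and (4.4) and restoring $\beta$, we arrive at

$$
\boxed{\;S^{(3)}=-N\rho\,c^3\,\beta^{4-3D}\,\big(\Phi_1+\Phi_2+\Phi_3+\Phi_4\big)\;} \tag{5.1}
$$

where

$$
\begin{aligned}
\Phi_1&=\frac\pi8\tan\frac{\pi\rho}2\;\frac{\Gamma(3\rho+1)}{\Gamma(\rho)\Gamma(2\rho)}\,\zeta(3\rho+1)^2\,\bar F,\\
\Phi_2&=\int_0^\infty d\lambda\;\varphi_2\Big(N\varphi_2\varphi_{-2}+\frac{D^2}2\varphi_0^2\Big),\\
\Phi_3&=\frac{N(\rho+1)\,Q(\rho)}{(\rho-1)^2}\,\zeta(D)^2\zeta(D-4),\qquad Q=4\rho^4+4\rho^3-5\rho^2+2\rho+1,\\
\Phi_4&=\frac{2(\rho+1)\,R(\rho)}{\rho-1}\,\zeta(D)\zeta(D-2)^2,\qquad R=4\rho^5-12\rho^4-3\rho^3+22\rho^2-3\rho-2 .
\end{aligned}
$$

The functions $\bar F$ and $\varphi_\alpha$ are defined in (4.5) and (4.7).

The integrand of $\Phi_2$ is $O(\lambda^{-3\rho-2})$ at infinity. At the origin it is bounded for $\rho\ge1$ and is $O(\lambda^{4\rho-3})$ for $\frac12<\rho<1$. Thus $\Phi_2$ is regular for all real $D>3$, except for the pole of $(\rho)_{-2}$ at $D=4$. The pole of $(\rho)_{-2}$ at $\rho=2$ is cancelled by the imaginary part in (4.7).

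### 5.1 Dimensions $D\ge6$

Let $\rho\ge2$. Using $|\sin x|\le|x|$ in the first form of (4.7), and $|1-in\lambda|\ge|1-i\lambda|$ in the second, we get

$$
\begin{gathered}
|\varphi_{-2}|\le\frac{\lambda\,\zeta(2\rho+2)}{\rho-1},\qquad |\varphi_2|\le\frac{\rho(\rho+1)\zeta(2\rho-1)}{(1+\lambda^2)^{\rho/2+1}},\\
|\varphi_0|\le\lambda\rho\,\zeta(2\rho),\qquad |\varphi_0|\le\frac{\zeta(2\rho+1)}{(1+\lambda^2)^{\rho/2}} .
\end{gathered}
$$

We apply each of the last two bounds once and integrate:

$$
|\Phi_2|\le\frac{N\rho^2(\rho+1)}{2(\rho-1)}\zeta(2\rho-1)^2\zeta(2\rho+2)+\frac{D^2\rho(\rho+1)}4\zeta(2\rho-1)\zeta(2\rho)\zeta(2\rho+1).
$$

Both products of zeta functions are below $3/2$. Also $\rho/(\rho-1)\le2$ and $D^2\le4N$. Since $Q>4\rho^2(\rho-1)^2$, we conclude that

$$
|\Phi_2|<3N\rho(\rho+1),\qquad \Phi_3>4N\rho^2(\rho+1)>|\Phi_2| . \tag{5.2}
$$

Moreover $R(5/2)=3$, and all Taylor coefficients of $R$ at that point are positive. Hence $\Phi_4>0$ for $D\ge7$. In that range $\bar F$ is finite and $\bar F>2N$. We can now go through the cases.

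**$D=6$.** The zero of the tangent meets the pole of $\bar F$, giving $\Phi_1=810\pi^2\zeta(7)^2$. Also $\Phi_4=-48\,\zeta(6)\zeta(4)^2>-60$. With (5.2), $S^{(3)}$ is finite and negative.

**$D\ge7$ with $D\equiv2,3\pmod4$.** The tangent equals $0$ or $1$, so $\Phi_1\ge0$. By (5.2), $S^{(3)}$ is finite and negative.

**$D\ge8$ with $D\equiv0\pmod4$.** Only $\Phi_1$ is singular. The tangent has a simple pole, and the residue of $S^{(3)}$ in $D$ is

$$
\frac{N\rho\,c^3\,\Gamma(3\rho+1)\,\zeta(3\rho+1)^2\,\bar F}{2\,\Gamma(\rho)\Gamma(2\rho)}\,\beta^{4-3D}>0 . \tag{5.3}
$$

**$D\ge9$ with $D\equiv1\pmod4$.** Now $\rho\ge7/2$ and the tangent equals $-1$. Therefore

$$
\Phi_1<-\frac\pi4N\,\mathsf g(\rho),\qquad \mathsf g(\rho)=\frac{\Gamma(3\rho+1)}{\Gamma(\rho)\Gamma(2\rho)} .
$$

In this range $Q<4\rho^3(\rho+1)$, $R<4\rho^4(\rho-1)$ and $N>2\rho^2$. The products of zeta functions in $\Phi_3$ and $\Phi_4$ are below $1.05$. It follows that

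$$
|\Phi_2|+\Phi_3+\Phi_4<(1+11+5)\,N\rho^2(\rho+1).
$$

At $\rho=7/2$ we have $\mathsf g>4900$, whereas $17\rho^2(\rho+1)<940$. Under $\rho\to\rho+1$, $\mathsf g$ grows by a factor larger than $27/4$, and $\rho^2(\rho+1)$ by a factor smaller than $3$. So $\Phi_1$ dominates in every such dimension, and $S^{(3)}$ is finite and positive.

### 5.2 Dimensions four and five

At $D=4$, the terms $\Phi_1$ and $\Phi_3$ have double poles $\pm6N\zeta(4)^2/(\rho-1)^2$, which cancel. The remaining simple pole is most easily read from the subdivergences of (3.2). With $D=4-2\epsilon$, appendix B gives

$$
\kappa^4S^{(3)}=\frac{884\,\pi^4}{10125}\,\frac{G^2}{\beta^8}\,\frac1\epsilon+O(1). \tag{5.4}
$$

At $D=5$, the only singular factor in (5.1) is $\zeta(D-4)$. Since $Q(3/2)=53/2$,

$$
S^{(3)}=-\frac{19875}{2}\,\frac{\zeta(5)^2}{(8\pi^2)^3\,\beta^{11}}\,\frac1{D-5}+O(1). \tag{5.5}
$$

This is the infrared logarithm of the static ring diagram, of the kind resummed in [15], and it can be checked separately. The static self-energy $\Pi$ is the Hessian of $-Np\sqrt g\,g_{00}^{-D/2}$, where $p=6c\,\zeta(5)$ is the pressure per polarization. One finds $\operatorname{tr}(P\Pi)^2=\frac{265}6N^2p^2$, and $-\frac14a_2\operatorname{tr}(P\Pi)^2$ reproduces (5.5).

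This completes the proof that $S^{(3)}\ne0$ for every integer $D\ge4$.

### 5.3 The limit $D\to3$

Every coefficient in (3.2) contains $N$. If the coefficients are evaluated at $D=3$ before the integrals are done, the result is zero, in agreement with [4].

The opposite order gives a different answer. As $D\to3^+$, the terms $\Phi_1$ and $\Phi_3$ stay bounded. So does $\Phi_2$, because $N$ compensates $\int_0^1\lambda^{4\rho-3}d\lambda$. But $\Phi_4$ contains $\zeta(D-2)^2$, the square of the infrared pole of $a_1$. Since $R(1/2)=1$,

$$
S^{(3)}=\frac{9\,\zeta(3)}{128\pi^3\beta^5}\,\frac1{D-3}+O(1).
$$

The term $\Phi_4$ is a multiple of $a_1^2$ times the one-loop free energy $-4N\rho c\,\zeta(D)\beta^{-D}$. It can therefore be absorbed by a rescaling of $\beta$ of relative order $\kappa^4a_1^2$. The other three terms of (5.1) tend to zero.

## 6 Concluding remarks

Among the integer dimensions $D\ge3$, the three-loop term of [4, 5] vanishes only in $D=3$. The perturbative expansion is therefore not one-loop exact in any higher dimension.

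The derivation also explains the factor $D-3$ at this order. The integrals that do not factorize are weighted by a sum over physical four-graviton amplitudes. Those that factorize are weighted by a hard loop, which counts physical polarizations. Both weights are proportional to $N$.

For $D>3$ the one-point function is proportional to $NT_{\mu\nu}$ and does not vanish, so thermal flat space is off shell. Keeping only 1PI diagrams means holding $\langle h\rangle=0$, and our statements refer to the Feynman rules (2.1), as do those of [5]. The terms $\Phi_1$ and $\Phi_2$, and hence the residues (5.3), are built from the on-shell amplitude alone. We do not claim that $\Phi_3$ and $\Phi_4$ are independent of the gauge or of the parametrization of the metric.

## Appendix A. The soft expectation value

Set $\kappa=1$. The expectation value of $H$ has two parts. One is its quadratic term contracted with the one-loop self-energy. The other is its cubic term contracted with the three-graviton vertex.

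### A.1 The self-energy

Solving (3.6) to second order gives

$$
H_2=\frac{|q_\mu h_{kk}-2\omega h_{k\mu}|^2}{4\omega^2},
$$

where an index $k$ denotes contraction with $k$. The correction to the propagator is $-P\Pi P/t^2$. This part of $\mathcal H$ is therefore $-\bar\Pi$, with

$$
\bar\Pi=\int_q\sum_\mu\frac{\varepsilon_\mu\Pi\varepsilon_\mu}{4\omega^2t^2},\qquad \varepsilon_\mu=q_\mu\,kk-\omega(k\,e_\mu+e_\mu k)+\frac{2\omega}mk_\mu\delta ,
$$

where $e_\mu$ is a unit vector. These tensors satisfy

$$
\operatorname{tr}\varepsilon_\mu=\frac{4\omega k_\mu}m,\qquad f\equiv\bar\varepsilon_\mu q=-\omega^2e_\mu,\qquad \sum_\mu\varepsilon_\mu^2=\Big(D-\frac4m\Big)\omega^2kk .
$$

Below, $X\Rightarrow$ means that $\sum_\mu X/(4\omega^2)$ is reduced with (3.3). The linearized Einstein operator $K$ is normalized by $\varepsilon K\varepsilon=t\,\varepsilon\cdot\bar\varepsilon-2f^2$.

By (3.5), $\varepsilon\Pi\varepsilon=\varepsilon\Pi^B\varepsilon+2\varepsilon KY$. In a local frame, $\Pi^B$ splits into a scalar part, a spin-connection part and a curvature part.

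**Scalar part.** With $v=\bar\varepsilon(p_1,p_2)=-(\omega_2^2p_1+\omega_1^2p_2)_\mu$, this part is

$$
N\Big[T\cdot\varepsilon^2-\tfrac12\operatorname{tr}\varepsilon\;T\cdot\varepsilon-\tfrac12\int\frac{v^2}{d_1d_2}\Big].
$$

The first two terms in the bracket $\Rightarrow(D-2/m)\mathcal T/4$, and $v^2\Rightarrow(\mathcal N-5\mathcal S)/64-\mathcal T/2$. Hence

$$
\bar\Pi_{\rm sc}=N\Big[\frac{D^2-D-4}{4m}\mathcal T-\frac{\mathcal N-5\mathcal S}{128}\Big].
$$

**Spin-connection part.** Relative to a vector, the symmetric tensor has index $D+2$, and the ghosts contribute $-2$. With $\Omega$ the linearized spin connection, this part is

$$
D\Big[a_1|\Omega|^2-\tfrac12\int\frac{|\Omega\cdot r|^2}{d_1d_2}\Big],
$$

where $2|\Omega|^2=t\,\varepsilon\cdot\varepsilon-|\varepsilon q|^2$ and $2|\Omega\cdot r|^2=t|\varepsilon r|^2-\varepsilon(q,r)^2$. We find

$$
a_1|\Omega|^2\Rightarrow-\tfrac18\Big(D-\frac4m\Big)\mathcal U,\qquad |\Omega\cdot r|^2\Rightarrow\tfrac18\Big[\Big(3D+1-\frac{12}m\Big)\mathcal S-\Big(4-\frac8m\Big)\mathcal U\Big].
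$$

Hence

$$
\bar\Pi_{\rm sp}=-\frac{Dm}8\,\mathcal U-\frac D{16}\Big(3D+1-\frac{12}m\Big)\mathcal S .
$$

**Curvature part.** The graviton operator is $-\nabla^2+E$ [16], with

$$
E=\mathcal R+P\big(-2\,{\rm Riem}-\{{\rm Ric},\cdot\}+\delta\otimes{\rm Ric}+{\rm Ric}\otimes\delta\big),
$$

where $\mathcal R$ is the scalar curvature. Its traces are $\operatorname{tr}E=\frac12D(D-1)\mathcal R$ and

$$
\operatorname{tr}E^2=3\,{\rm Riem}^2+\frac{D^2-8D+4}m{\rm Ric}^2+\frac{D^3-5D^2+8D+4}{2m}\mathcal R^2 .
$$

The ghosts have $E=-{\rm Ric}$ and weight $-2$. At quadratic order ${\rm Riem}^2=4{\rm Ric}^2-\mathcal R^2$. This part is therefore

$$
-\frac{b_1}4a_1\,\varepsilon K\varepsilon-\frac12\int\frac{b_2{\rm Ric}^2+b_3\mathcal R^2+2b_1\mathcal Rv}{d_1d_2},
$$

with

$$
b_1=\frac{D^2-D+4}2,\qquad b_2=\frac{D^2+2D-16}m,\qquad b_3=\frac{D^3-5D^2+2D+16}{2m}.
$$

For $\varepsilon_\mu$ we have $2\,{\rm Ric}=t\varepsilon_\mu+\omega^2(qe_\mu+e_\mu q)$ and $\mathcal R=2\omega tk_\mu/m+\omega^2q_\mu$. Then

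$$
\begin{gathered}
a_1\varepsilon K\varepsilon\Rightarrow-\frac D2\mathcal U,\qquad {\rm Ric}^2\Rightarrow\frac18\Big(1-D+\frac4m\Big)\mathcal S,\\
\mathcal R^2\Rightarrow\frac14\Big(1+\frac4m\Big)\mathcal S,\qquad \mathcal Rv\Rightarrow\frac14\Big[\Big(\frac1m-1\Big)\mathcal S+\mathcal U\Big].
\end{gathered}
$$

Hence

$$
\bar\Pi_{\rm cu}=\frac{b_1m}8\,\mathcal U+\Big[\frac{b_1(m-1)}{4m}-\frac{b_2}{16}\Big(1-D+\frac4m\Big)-\frac{b_3}8\Big(1+\frac4m\Big)\Big]\mathcal S .
$$

**Change of gauge.** Covariantizing $f_\mu f_\mu$ in the background $\delta+\varepsilon$ changes the gauge condition by

$$
\delta f_\lambda=-\varepsilon_{\alpha\beta}\partial_\alpha h_{\beta\lambda}+\tfrac12\varepsilon\cdot\partial_\lambda h-f_\alpha(\varepsilon)h_{\alpha\lambda}-\tfrac12\bar\varepsilon_{\lambda\alpha}f_\alpha(h),
$$

and $\xi=-\Box^{-1}\delta f$. Put $Z=K\varepsilon$, which is transverse, and $z=Zp_1$. Then $\varepsilon KY=-\int\mathcal X/(d_1d_2)$, where $\mathcal X$ is the contraction, through $P$, of

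$$
p_{1\lambda}Z\cdot h-2(hz)_\lambda\qquad\text{with}\qquad \big(h(\varepsilon p_1-f)\big)_\lambda-\tfrac12p_{1\lambda}\,\varepsilon\cdot h+\tfrac12(\bar\varepsilon\bar hp_1)_\lambda .
$$

Carrying out the contraction,

$$
\begin{aligned}
\mathcal X={}&-\Big(D-1-\frac2m\Big)\varepsilon(z,p_1)+\Big(D-\frac2m\Big)f\cdot z-\frac{\operatorname{tr}Z}m\big[\varepsilon(p_1,p_1)-f\cdot p_1\big]\\
&-\frac{d_1}2\,\varepsilon\cdot Z+\frac{d_1}{2m}\operatorname{tr}\varepsilon\operatorname{tr}Z+\Big(\frac m4-\frac1m\Big)\operatorname{tr}\varepsilon\;Z(p_1,p_1).
\end{aligned}
$$

For $\varepsilon_\mu$ we have $Z=t\bar\varepsilon_\mu+\omega^2(qe_\mu+e_\mu q-q_\mu\delta)$. The six structures reduce to

$$
\begin{gathered}
\varepsilon(z,p_1)\Rightarrow\frac1{16}\Big(3D-2-\frac4m\Big)\mathcal S-\frac D8\mathcal U,\qquad f\cdot z\Rightarrow0,\\
\operatorname{tr}Z\,[\varepsilon(p_1,p_1)-f\cdot p_1]\Rightarrow\frac{(1-m)\mathcal S+(m-2)\mathcal U}4,\qquad d_1\varepsilon\cdot Z\Rightarrow-\frac D2\mathcal U,\\
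d_1\operatorname{tr}\varepsilon\operatorname{tr}Z\Rightarrow-\mathcal U,\qquad \operatorname{tr}\varepsilon\;Z(p_1,p_1)\Rightarrow-\frac{\mathcal S}{2m}.
\end{gathered}
$$

Hence

$$
\bar\Pi_{\rm ga}=-\frac12\Big[\frac{D(D+1)}2-\frac Dm-1\Big]\mathcal U+\frac{D^2(D-3)(3D-8)-2(m^2-2m+4)}{8m^2}\,\mathcal S .
$$

The four parts add up to

$$
\bar\Pi=\bar\Pi_{\rm sc}+\frac D{16m}\Big[(5D^2-23D+16)\,\mathcal S+(D^3-11D^2+24D-4)\,\mathcal U\Big]. \tag{A.1}
$$

### A.2 The cubic vertex

Here the three soft denominators are the propagators themselves. By dimensional analysis, the numerator contains no scalar product of two soft momenta. We may therefore take all soft momenta along one null vector $n$, with $k\cdot n=1$.

The fields then depend only on $n\cdot x$, and (3.6) is a quadratic equation for $\sigma'$. Requiring $\sigma'$ to have zero mean gives, through cubic order,

$$
H\;\overline{1/g^{kn}}=\overline{g^{kk}/g^{kn}+\tfrac14(g^{kk})^2g^{nn}} ,
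$$

where the bar denotes the mean over $n\cdot x$.

Let $i,l$ label the $m$ directions orthogonal to $k$ and $n$. In this subsection write $A=h_{kk}$, $B=h_{kn}$, $C=h_{nn}$, $U_i=h_{ki}$, $V_i=h_{ni}$ and $\chi=h_{ii}$. The cubic terms of $H$ and of (2.1) are

$$
H_3=-AB^2-A\,U\!\cdot\!V-BU^2-U_ih_{il}U_l-\tfrac14A^2C,
$$

$$
\begin{aligned}
\mathcal L_3={}&\big(\tfrac12\chi-B\big)C'\chi'-C'h_{il}h'_{il}-\tfrac12C\big(h_{il}'^2-\chi'^2\big)\\
&+\big(B-\tfrac12\chi\big)V'^2-2\chi'\,V\!\cdot\!V'+2V_ih'_{il}V'_l+V'_ih_{il}V'_l .
\end{aligned}
$$

In each term of $\mathcal L_3$ the two derivatives act on different lines. Under the integral, together with the three denominators, they give $\mathcal S/2$. So $\mathcal L_3$ may be replaced by $\mathcal S/2$ times

$$
-BC\chi+C\chi^2-\tfrac32Ch_{il}^2+BV^2-\tfrac52\chi V^2+3V_ih_{il}V_l .
$$

The nonzero contractions are

$$
\langle AC\rangle=1,\qquad \langle U_iV_l\rangle=\tfrac12\delta_{il},\qquad \langle BB\rangle=\frac{D-4}{2m},\qquad \langle Bh_{il}\rangle=-\frac{\delta_{il}}m ,
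$$

together with the transverse components of $P$, for which $\langle\chi\chi\rangle=0$ and $\langle h_{il}h_{il}\rangle=N$.

The first, third and fourth terms of $H_3$ give $-(3D-11)/m$, $-(3D-10)/2$ and $(1-3N)/2$, respectively. The other two give zero. Therefore

$$
-\langle H_3\,\mathcal L_3\rangle=\Big[\frac{D(3D-11)}{4m}+\frac{3N}4\Big]\mathcal S .
$$

Subtracting (A.1) from this gives (3.7).

## Appendix B. The pole in four dimensions

There is no infrared pole at $D=4$. A region with one zero-frequency soft loop scales as an odd power of the soft momentum, and regions with more soft loops scale as positive powers.

The overall and two-loop ultraviolet divergences multiply scaleless integrals. Only the one-loop subdivergences remain. A logarithmically divergent loop gives $1/(16\pi^2\epsilon)$, so we quote poles in units of

$$
\Theta=\frac{T\cdot T}{16\pi^2\epsilon},\qquad T\cdot T=\frac{\pi^4}{675}.
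$$

We use $\int t^2/(d_1d_2)=4\,T\cdot T$.

- **$K_1$ and $K_2$.** The pole of $K_1$ is $1$, and $K_2$ is finite.
- **$J_1$.** Its three bubbles give $1+\frac13+\frac13=\frac53$.
- **$W_0$.** Symmetrize the numerator to $(s^2+t^2+u^2)/3$. Each of the six bubbles replaces it by its angular average, which is $\frac59$ times the squared invariant of that bubble. The pole is $6\cdot\frac59\cdot4=\frac{40}3$.
- **$W_4$, the two bubbles.** Each replaces $w^4/t^2$ by $\frac15\big(r^2-(d_1-d_2)^2/t\big)^2$. The three terms of the square integrate to $4$, $-32$ and $24$ times $T\cdot T$. The two bubbles together give $-\frac85$.
- **$W_4$, the four loops through $q$.** At large $q$, the part of (4.8) of degree zero that survives the angular average is $24s^2+8sxx'/t-x^2x'^2/t^2$. Its average is $(24+4-\frac13)s^2$. The four loops give $4\cdot\frac{83}3\cdot4=\frac{1328}3$.

Thus the pole of $W_4$ is $\frac{6616}{15}$. At $D=4$ we have $N=2$, $j=\frac{91}{64}$ and $k_1=-\frac14$. Equation (3.2) then gives

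$$
-\frac1{1024}\Big(\frac{6616}{15}-\frac{200}3\Big)-\frac1{16}\cdot\frac{40}3+\frac{91}{64}\cdot\frac53-\frac14=\frac{221}{240}.
$$

Multiplying by $\kappa^4\Theta$, with $\kappa^2=32\pi G$, gives (5.4).
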